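\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Hbb{\mathbb H}
\def\PSL{\mathrm{PSL}_2(\mathbb C)}
\def\tZ{\widetilde Z}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\title{Square-tiled surfaces and non-hyperbolic mapping tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Thurston's hyperbolization theorem fails for pseudo-Anosov homeomorphisms of infinite type surfaces. The counterexample is a lift of a linear Anosov map to a punctured square-tiled surface of bounded geometry. It is topologically mixing and acts loxodromically on the \emph{loop graph} of Bavard--Walker, and yet the fundamental group of its mapping torus is not isomorphic to any Kleinian group. We also give a counterexample of finite area, by restricting a linear Anosov map to the complement of a totally disconnected set.
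\end{abstract}
\maketitle

\section{Introduction}

Thurston proved that the mapping torus of a pseudo-Anosov homeomorphism of a finite type surface is hyperbolic \cite{Thurston,Otal}. The purpose of this paper is to show that this is false for surfaces of infinite type. It remains false when the invariant foliations come from a complete flat metric of bounded geometry, when the homeomorphism is mixing, and when it is loxodromic on the graph that replaces the curve graph in this setting.

Let $T=\R^2/\Z^2$. A \emph{square-tiled surface} is a connected cover $X\to T$ branched only over the origin, with the flat metric pulled back from $T$. Its ramification points are called \emph{cone points}. Suppose that a homeomorphism $f$ of $X$ lifts a hyperbolic matrix $A\in\mathrm{SL}_2(\Z)$. Then $f$ is pseudo-Anosov: it preserves two transverse measured foliations, and scales their measures by the eigenvalues of $A$. Given a closed invariant set $P\subset X$, we put $S=X\setminus P$ and form the mapping torus
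\[
M_f=S\times[0,1]\,/\,(x,1)\sim(fx,0).
\]
If $p$ is an isolated point of $P$, the \emph{loop graph} $L(S;p)$ has a vertex for each isotopy class of essential simple arcs with both ends at $p$, and an edge for each pair with disjoint representatives. It is Gromov hyperbolic, by work of Bavard \cite{Bavard} and Bavard--Walker \cite{BW}. Our main result is:

\begin{theorem}\label{theorem:main}
There are a hyperbolic matrix $A\in\mathrm{SL}_2(\Z)$, a square-tiled surface $X$, a lift $f:X\to X$ of $A$, and an infinite $f$-invariant set $P\subset X$ lying over the fixed points of $A^2$, with the following properties.
\begin{enumerate}
\item All cone points of $X$ have angle $4\pi$, and every point of $X$ is within a uniformly bounded distance of a cone point.\label{item:geometry}
\item The map $f$ fixes a point $p\in P$ whose four separatrices are each dense in $X$, and $f$ is topologically mixing.\label{item:dense}
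\item For $S=X\setminus P$, the map $f$ acts loxodromically on $L(S;p)$.\label{item:lox}
\item The group $\pi_1(M_f)$ is not isomorphic to a discrete subgroup of $\PSL$.\label{item:nonhyp}
\end{enumerate}
\end{theorem}

Thus $M_f$ has no complete hyperbolic metric, and is not even homotopy equivalent to an orientable complete hyperbolic $3$-manifold. By contrast, if we remove \emph{all} points of $X$ lying over the fixed points of $A^2$, then the mapping torus covers a hyperbolic manifold of finite volume, and so it is hyperbolic.

The other natural finiteness condition on a flat surface is finite area. Removing finitely many periodic orbits from an Anosov map of $T$ always gives a hyperbolic mapping torus, by Thurston's theorem. We show that this does not survive passage to a limit.

\begin{theorem}\label{theorem:finitearea}
There are a hyperbolic matrix $A\in\mathrm{SL}_2(\Z)$ and a totally disconnected set $K\subset T$, equal to the closure of a union of periodic orbits of $A$, such that the fundamental group of the mapping torus of $A|_{T\setminus K}$ is not isomorphic to a discrete subgroup of $\PSL$.
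\end{theorem}

Mapping tori with infinite type fibers are known to be hyperbolic for irreducible end-periodic maps \cite{FKLL}, and Hern\'andez Hern\'andez--Leininger--Valdez \cite{HLV} give further examples by fibering open handlebodies. These manifolds are interiors of compact ones. When the fundamental group is infinitely generated, Cremaschi \cite{Cre1,Cre2} showed that a $3$-manifold can fail to be hyperbolic, even up to homotopy equivalence, although all of its covers with finitely generated fundamental group are hyperbolic. His examples are not constructed from pseudo-Anosov maps.

Affine pseudo-Anosov maps of infinite type surfaces were studied by Hooper \cite{Hooper}; see also \cite{DHV}. Morales--Valdez \cite{MV} used them to produce loxodromic isometries of loop graphs. Our starting point is the paper of Chen--Rasmussen \cite{CR}, who built laminations with dense boundary leaves from skew products over irrational rotations, and who suggested that skew products might also yield interesting mapping classes. The two foliations in Theorem \ref{theorem:main} are suspensions of such skew products, with countable fiber.

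The obstruction we use is a packing inequality. Certain cycles of periodic punctures around $p$, which we call necklaces, force chains of horoballs around the cusp at $p$ in any hyperbolic structure. The cusp torus has room for only $O(N^2)$ chains of length $N$. We then give a rule that replaces one cycle by $26$ cycles, each $5$ times as long, and $26>5^2$. The links of a necklace are the transverse pairs of pants used by Fried \cite{Fried}. The inequality is a length--area argument of the kind familiar from circle packing \cite{RS}, and the rule is in the spirit of the non-conformal subdivision rules of Cannon--Floyd--Parry \cite{CFP}.

Our results do not characterize the mapping classes whose mapping tori are hyperbolic. The punctures are essential to our argument, and we do not know whether there is a square-tiled example with $P$ empty.

\section{Proof of Theorem \ref{theorem:main}}\label{sec:proof}

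In this section $X$ is a complete translation surface, and $f$ is an affine homeomorphism of $X$ with derivative $\diag(\lambda,\lambda^{-1})$, where $\lambda>1$. Let $P\subset X$ be a closed invariant set such that $S=X\setminus P$ is connected. By a \emph{puncture} we mean an isolated point of $P$ which is periodic under $f$ and is not a cone point. We fix a puncture $p$ with $fp=p$. Throughout the paper, rectangles have horizontal and vertical sides.

\begin{definition}\label{def:necklace}
Consider a parallelogram with consecutive vertices $q,r,q',r'$, where $r$ and $r'$ are interior to the rectangle with opposite corners $q$ and $q'$. A \emph{diamond of period $m$}, with \emph{tips} $q$ and $q'$, is a map from this parallelogram to $X$ such that:
\begin{itemize}
\item it is locally a translation, and sends the vertices to punctures and all other points into $S$;
\item $f^m$ carries the image of the directed side $qr$ to that of $qr'$, and the image of $q'r'$ to that of $q'r$.
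\end{itemize}
A \emph{necklace of length $N$} is a continuous map to $X$ from a polygon with consecutive vertices $q_1,r_1,\ldots,q_N,r_N$ such that:
\begin{itemize}
\item one interior point goes to $p$, and the map is a homeomorphism near that point;
\item the vertices go to punctures other than $p$, and all remaining points go into $S$;
\item for some $m\geq1$ and every $k$ modulo $N$, the sides $q_kr_k$ and $r_kq_{k+1}$ are mapped as two sides of a diamond of period $m$ with tips $q_k$ and $q_{k+1}$.
\end{itemize}
A family of necklaces is \emph{independent} if no $f$-orbit contains vertices of two of them.
\end{definition}

Theorem \ref{theorem:main} comes from comparing the next two propositions.

\begin{proposition}\label{prop:bound}
If $\pi_1(M_f)$ is isomorphic to a discrete subgroup of $\PSL$, then there is a constant $C$ such that, for all $N$, every independent family of necklaces of length $N$ has at most $CN^2$ members.
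\end{proposition}

\begin{proposition}\label{prop:existence}
There are $A$, $X$, $f$, $P$ as in the first sentence of Theorem \ref{theorem:main}, and a puncture $p$ fixed by $f$, such that:
\begin{enumerate}
\item item \eqref{item:geometry} of Theorem \ref{theorem:main} holds;
\item each separatrix at $p$ is dense in $X$;
\item for every $n\geq1$ there is an independent family of $26^{n-1}$ necklaces of length $4\cdot5^n$.
\end{enumerate}
\end{proposition}

In Proposition \ref{prop:existence} the matrix $A$ is symmetric with positive eigenvalues. We take its expanding direction to be horizontal and its contracting direction to be vertical.

\begin{proof}[Proof of Theorem \ref{theorem:main} assuming Propositions \ref{prop:bound} and \ref{prop:existence}]
Item \eqref{item:nonhyp} holds because $26^{n-1}/(4\cdot5^n)^2\to\infty$.

The separatrices at $p$ have irrational slope in $T$, so they meet no cone points and no further punctures. Let $U$ and $V$ be nonempty open sets. Then $U$ contains a horizontal segment crossing a vertical separatrix. The forward images of this segment converge to the horizontal leaf through $p$, uniformly on compact parts of that leaf. Since that leaf meets $V$, so does $f^nU$ for all large $n$. This proves \eqref{item:dense}.

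For \eqref{item:lox} we use a version of the balance time of Masur--Minsky \cite{MM}. The metric completion of the universal cover of $S$ is CAT(0). An oriented loop $a$ at $p$ lifts to an arc joining two points added in the completion. Consider the geodesic between these points. Its initial straight segment ends at a cone point or a puncture, so its holonomy $(u,v)$ is a nonzero vector in a fixed $A$-invariant lattice. In particular $|uv|$ is bounded away from zero. Put
\[
\tau(a)=\tfrac12\log_\lambda|u/v|,\qquad\text{so that}\qquad\tau(fa)=\tau(a)+1.
\]
If $\tau(a)$ is large, then the initial segment is long and nearly horizontal, so it closely follows a long part of a horizontal separatrix. If $-\tau(a)$ is large, it follows a vertical separatrix instead. By density, each horizontal separatrix crosses each vertical one. Hence there is $C_0$ such that, whenever $\tau(a)\geq C_0$ and $\tau(b)\leq-C_0$, the two initial segments cross transversely at a nonsingular point. Suitable lifts of the two geodesics then cross at one point and, by uniqueness of geodesics, meet nowhere else. Their endpoints are linked, so $a$ and $b$ cannot be made disjoint.

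Applying powers of $f$, we conclude that $|\tau(a)-\tau(b)|\leq2C_0+1$ for any two oriented loops that are disjoint or differ only in orientation. Therefore $d(a,f^na)\geq n/(2C_0+1)$ in $L(S;p)$ for all large $n$, and $f$ is loxodromic.
\end{proof}

We next prove the packing inequality.

\begin{proof}[Proof of Proposition \ref{prop:bound}]
We may assume that there is a necklace, so that $\pi_1(S)$ is nonabelian. Identify $G=\pi_1(M_f)$ with the group of all lifts of powers of $f$ to the universal cover $\widetilde S$. We refer to the lifts of punctures as \emph{cusps}. The stabilizer of a cusp is an extension of $\Z$ by $\Z$, and it is $\Z^2$ because $f$ preserves orientation.

Suppose that $G$ is discrete in $\PSL$. The stabilizer of a cusp $a$ is then a group of parabolics with a common fixed point $\xi(a)$. If $\xi(a)=\xi(b)$, the two stabilizers are commensurable. Some nontrivial deck transformation then fixes both cusps, and so $a=b$. Choose a cusp $\tilde p$ over $p$ and a generator $z$ of its stabilizer in $\pi_1(S)$. Normalize so that $\xi(\tilde p)=\infty$ and $z$ is translation by $1$. The stabilizer of $\tilde p$ in $G$ is a lattice $G_\infty$ of translations of $\C$.

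For a parabolic $g\in G$, let $B(g)$ be the horoball at its fixed point on whose boundary $g$ translates by distance $1$. Two parabolics with distinct fixed points are simultaneously conjugate to
\[
g=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad g'=\begin{pmatrix}1&0\\c&1\end{pmatrix},
\]
and the signed distance from $B(g)$ to $B(g')$ is $\log|c|$. Shimizu's lemma \cite[II.C.5]{Maskit} says that $|c|\geq1$. If $g'g^{-1}$ is parabolic, then its trace $2-c$ equals $-2$, so $c=4$. Return to our normalization, and suppose that the two horoballs have base points $\xi\neq\xi'$ in $\C$ and Euclidean diameters $d,d'$. Their distance is $\log(|\xi-\xi'|^2/dd')$. Thus
\begin{equation}\label{eqn:horoballs}
|\xi-\xi'|\geq\sqrt{dd'},\qquad\text{and}\qquad|\xi-\xi'|=2\sqrt{dd'}\ \text{ if $g'g^{-1}$ is parabolic.}
\end{equation}

Now lift a diamond of period $m$ to $\widetilde S$, with cusps $q,r,q',r'$ at its vertices. Let $g_q$ be the lift of $f^m$ which fixes $q$ and every separatrix at $q$, and define $g_{q'}$ in the same way. The two sides at $q$ lie in one quadrant, so $g_q$ takes the side $qr$ to the side $qr'$. Likewise $g_{q'}$ takes $q'r'$ to $q'r$. Hence
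\[
g_r=g_{q'}g_q\ \text{ fixes }r,\qquad g_{r'}=g_qg_{q'}\ \text{ fixes }r'.
\]
All four elements are parabolic. If $a$ is a tip and $b$ is an adjacent vertex, then $g_bg_a^{-1}$ is conjugate to $g_q$ or $g_{q'}$, so it is parabolic too. The element assigned to a tip depends only on the cusp and on $m$. The element assigned to $r$ is the same for all lifts of the diamond that have this vertex at $r$, since these lifts differ by elements of the abelian stabilizer of $r$. The same holds for $r'$.

Take a necklace of length $N$. The infinite cyclic cover of its punctured polygon lifts to $\widetilde S$, with the interior puncture going to $\tilde p$. Reading along the boundary gives cusps $a_0,a_1,\ldots,a_{2N}=z^{\pm1}a_0$, all different from $\tilde p$. Each side belongs to a lifted diamond. By the previous paragraph, the two sides at $a_i$ assign to it the same parabolic $g_i$, and every $g_{i+1}g_i^{-1}$ is parabolic. If $d$ is the largest diameter of the horoballs $B(g_i)$, then \eqref{eqn:horoballs} gives
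\[
1=|\xi(a_{2N})-\xi(a_0)|\leq2N\cdot2d.
\]
So one of these horoballs has diameter at least $1/4N$.

Choose such a horoball for each member of an independent family. Their base points lie in distinct $G_\infty$-orbits. By \eqref{eqn:horoballs}, the base points of all their $G_\infty$-translates are at mutual distance at least $1/4N$. The open disks of radius $1/8N$ about the chosen points therefore embed disjointly in the torus $\C/G_\infty$. Comparing areas completes the proof.
\end{proof}

What remains is Proposition \ref{prop:existence}. We build a planar surface containing the necklaces in Section \ref{sec:rings}, and we supply the map $f$ in Section \ref{sec:surfaces}.

\section{Background on flat planes and Cannon--Thurston maps}\label{sec:background}

Let
\[
A_0=\begin{pmatrix}2&1\\1&1\end{pmatrix}^3=\begin{pmatrix}13&8\\8&5\end{pmatrix}.
\]
This matrix is the identity modulo $2$, so it fixes a point $\omega\in T$ of order two. In orthonormal eigencoordinates $(u,v)$ we have $A_0=\diag(\mu,\mu^{-1})$ with $\mu=9+4\sqrt5$, and $T=\R^2/\Lambda$ for a square lattice $\Lambda$. No nonzero vector of $\mathbb Q\Lambda$ is horizontal or vertical. A power of $A_0$ takes any rectangle to one of the same area and of bounded aspect ratio. We may therefore rescale the metric so that
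\begin{equation}\label{eqn:lattice}
\text{every open rectangle of area at least $1$ meets every translate of $\Lambda$.}
\end{equation}
In a surface mapping to $T$, the points over the origin will be called \emph{lattice points}.

Let $Y\to T$ be the simply connected branched cover with local degree two at every lattice point. This is a CAT(0) plane tiled by squares, eight at each vertex. It is Gromov hyperbolic, and its boundary $\partial Y$ is a circle. A horizontal or vertical leaf in $Y$ is \emph{regular} if it contains no lattice point. Leaves through points over $\omega$ are regular, and a transverse segment meets only countably many leaves that are not. Distinct regular leaves have no common end in $\partial Y$, and the ends of a regular leaf vary continuously with the leaf.

Let $\Gamma$ be the group of all lifts to $Y$ of powers of $A_0$. A lift of $A_0^n$ has \emph{height} $n$. The kernel $\Gamma^0$ of $\hgt:\Gamma\to\Z$ is the deck group of $Y\to T$. Point stabilizers in $\Gamma^0$ have order two at lattice points and are trivial elsewhere. No nontrivial element of $\Gamma^0$ preserves a regular leaf. An element of nonzero height fixes at most one point of $Y$, since it cannot preserve a geodesic segment.

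The group $\Gamma$ acts properly and cocompactly by isometries on
\[
\big(Y\times\R,\ \mu^{2t}du^2+\mu^{-2t}dv^2+dt^2\big),\qquad\gamma(x,t)=(\gamma x,t-\hgt\gamma).
\]
It has a normal subgroup of finite index which is the fundamental group of a closed pseudo-Anosov mapping torus. By Thurston's theorem and Mostow rigidity, $\Gamma$ also acts properly and cocompactly by isometries on $\Hbb^3$. Thus $Y\times\R$ is Gromov hyperbolic, and its boundary is equivariantly identified with $S^2=\partial\Hbb^3$. Each line $\{x\}\times\R$ is a geodesic. Its endpoints $\zeta^\pm(x)$, as $t\to\pm\infty$, define continuous equivariant maps $\zeta^\pm:Y\to S^2$. We use the following form of the theorem of Cannon--Thurston.

\begin{theorem}[\cite{CT}]\label{theorem:CT}
The inclusion $Y\times\{0\}\to Y\times\R$ extends continuously to an equivariant surjection $\theta:\partial Y\to S^2$. If the vertical leaf through $x$ is regular, then $\theta^{-1}(\zeta^+(x))$ consists of the two ends of this leaf. The same holds for horizontal leaves and $\zeta^-$.
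\end{theorem}

\begin{lemma}\label{lemma:convergence}
Let $x_n\in Y$ and $\gamma_n\in\Gamma$.
\begin{enumerate}
\item If $\zeta^+(x_n)$ and $\zeta^-(x_n)$ both converge to $\zeta$, then all accumulation points of $x_n$ in $Y\cup\partial Y$ lie in $\theta^{-1}(\zeta)$.\label{item:small}
\item If $x_n\to x$ and $\gamma_nx_n\to y$ in $Y$, and $\hgt\gamma_n\to+\infty$, then $\gamma_n$ converges to the constant $\zeta^-(y)$ uniformly on compact subsets of $S^2\setminus\{\zeta^+(x)\}$.\label{item:northsouth}
\end{enumerate}
\end{lemma}
\begin{proof}
In \eqref{item:small}, the point $(x_n,0)$ lies on a geodesic whose endpoints both tend to $\zeta$. So it tends to $\zeta$, and we apply Theorem \ref{theorem:CT}. In \eqref{item:northsouth} we have $\gamma_n(x_n,0)\to\zeta^-(y)$ and $\gamma_n^{-1}(\gamma_nx_n,0)\to\zeta^+(x)$. Hence $\gamma_no\to\zeta^-(y)$ and $\gamma_n^{-1}o\to\zeta^+(x)$ for any $o\in\Hbb^3$, which implies the claim.
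\end{proof}

\section{Rings}\label{sec:rings}

Put $s=109=4\cdot27+1$ and $\kappa=6s^3$. A \emph{box} is a closed rectangle with a chosen \emph{inner vertex}. The two sides through this vertex are \emph{inner}, and the other two are \emph{outer}. The \emph{outward coordinates} $(x,y)$ of a point in the box are its horizontal and vertical distances from the inner vertex.

We will build a sequence of flat disks by trimming boxes and attaching new ones by translations. The first disk is a square of side $6s$, divided into four boxes whose common inner vertex is its center $p$. We map it to $T$ by a local translation sending $p$ to $\omega$. This determines a map to $T$ on each later disk.

A \emph{ring} consists of cyclically ordered boxes $B_1,\ldots,B_N$ and \emph{bands} $\beta_1,\ldots,\beta_N$. The bands are rectangles without cone points, which run alternately in the vertical and horizontal directions. The band $\beta_k$ starts on an outer side of $B_k$ and crosses $B_k$, and it finishes by crossing $B_{k+1}$ to an outer side. The \emph{width} of a band is its size in the transverse direction. The \emph{core} $\beta_{k-1}\cap\beta_k$ is a rectangle in the interior of $B_k$. At every stage we have a finite collection of rings, each satisfying the following conditions.
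\begin{itemize}
\item[(R1)] Nonconsecutive bands are disjoint. The simple closed curve running along the bands from core to core surrounds $p$ and turns left at each core. In both $B_k$ and $B_{k+1}$, the outward coordinate transverse to $\beta_k$ increases toward the right of this curve. We call the right side of a band its \emph{outer side}.
\item[(R2)] The outer sides of $B_k$ lie in the boundary of the disk. Among all bands of all rings in the collection, $B_k$ meets only $\beta_{k-1}$ and $\beta_k$.
\item[(R3)] Each core has area between $s^2$ and $s^3$, and each band has area at most $\kappa$. The width and height of a box are at most three times those of its core.
\end{itemize}
The first ring consists of the four initial boxes and the four bands $s\leq\pm u\leq2s$ and $s\leq\pm v\leq2s$, in coordinates centered at $p$.

We now describe how to \emph{split} a ring. Divide each band lengthwise into $s$ strips of equal width. Number these $1,\ldots,s$, going outward in vertical bands and inward in horizontal bands. In each core, let the \emph{$i$-th cell} be the intersection of the two strips numbered $i$. Each cell has area at least $1$. By \eqref{eqn:lattice}, in each core we can choose lattice points
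\[
a_j\ \text{ interior to cell }4j+1\quad(0\leq j\leq27),\qquad b_j\ \text{ interior to cell }4j-1\quad(1\leq j\leq27).
\]
Along the sequence $a_0,b_1,a_1,\ldots,b_{27},a_{27}$, the outward coordinate $x$ increases and $y$ decreases. For each point $(x_0,y_0)$ of this sequence, remove the quadrant $\{x>x_0,\ y>y_0\}$ from the box. The trimmed box has a staircase in its boundary. A horizontal step issues from $b_j$, and the vertical strip numbered $4j$ ends in the interior of this step. A vertical step also issues from $b_j$, and the horizontal strip numbered $4j-2$ ends in its interior.

At each $b_j$ attach five new boxes $F_1,\ldots,F_5$ with inner vertex $b_j$. Glue $F_1$ to the horizontal step, $F_{i+1}$ to $F_i$, and $F_5$ to the vertical step, always along full inner sides. The angle at $b_j$ becomes $3\pi/2+5\pi/2=4\pi$. If the old core has width $w$ and height $h$, the new boxes are specified as follows, with quadrants taken in the outward coordinates of the old box.
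\[
\begin{array}{l|ccccc}
 &F_1&F_2&F_3&F_4&F_5\\ \hline
\text{quadrant at }b_j&(+,+)&(-,+)&(-,-)&(+,-)&(+,+)\\
\text{width of core}&w/s&w&w&s^3/h&s^3/h\\
\text{height of core}&s^3/w&s^3/w&h&h&h/s
\end{array}
\]
The width of $F_1$ and the height of $F_5$ are the lengths of the two steps, which are less than $3w/s$ and $3h/s$. Every other dimension of a new box is three times the listed dimension of its core. For $1\leq i\leq4$, the middle third of $F_i\cup F_{i+1}$, running across their common side, is a new band.

The $j$-th new ring consists of the boxes attached at the points $b_j$ of all $N$ old cores. Its bands are the new bands just described, the strips numbered $4j$ of the old vertical bands, and the strips numbered $4j-2$ of the old horizontal bands. These strips are trimmed along with the boxes and then prolonged across $F_1$ or $F_5$ at each end. We discard the old ring from the collection.

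\begin{lemma}\label{lemma:split}
Splitting replaces a ring of $N$ boxes by $27$ rings of $5N$ boxes each, and the new collection satisfies \textup{(R1)--(R3)}.
\end{lemma}
\begin{proof}
In an old core, the vertical strip $4j$ and the horizontal strip $4j-2$ met only in the quadrant removed at $b_j$. So they are now disjoint. Within $F_1,\ldots,F_5$, only consecutive bands meet. Each left turn of the old curve is replaced by five left turns, and the condition on outward coordinates can be read from the table. Each new curve, like the old one, crosses the segment from $p$ to the top of the initial square exactly once. Hence it surrounds $p$, and (R1) holds.

The bands of the other old rings avoid the trimmed boxes by (R2). Each of the two steps at $b_j$ is reached by just one band, which belongs to the $j$-th new ring. This gives (R2).

The five new cores have areas $s^2,s^3,wh,s^3,s^2$. A band in $F_i\cup F_{i+1}$ has area at most $3s^3+3s^3=\kappa$. A prolonged strip has area at most $\kappa/s+2\cdot3s^2\leq\kappa$. This gives (R3).
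\end{proof}

Split the first ring. Whenever a ring is split, declare one of the $27$ new rings \emph{terminal}, and split the other $26$ at the next stage. Terminal rings are never split. In generation $n\geq1$ we obtain $26^{n-1}$ terminal rings, each with $4\cdot5^n$ boxes.

Let $Z$ be the union of all the boxes in their final, possibly trimmed, form. Let $Z_n\subset Z$ be the compact disk formed by those of generation at most $n$. Every interior cone point of $Z_n$ is a lattice point of angle $4\pi$. Its boundary angles are at most $\pi$, except for angles $3\pi/2$ at some of the lattice points $a_j$ and $b_j$. We will also need to know that $Z$ is thin.

\begin{lemma}\label{lemma:thin}
\leavevmode
\begin{enumerate}
\item An open rectangle immersed in the interior of $Z$ by local translations, and avoiding the cone points, has area at most $20s^3$.\label{item:area}
\item For any horizontal segment in $Z$ and either vertical direction, uncountably many rays starting on the segment in that direction leave $Z$. The same holds with horizontal and vertical exchanged.\label{item:escape}
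\end{enumerate}
\end{lemma}
\begin{proof}
Here we regard the initial square as a single box, and we measure boxes before trimming. Every box has area at most $9s^3$. Call the inner sides of the other boxes \emph{doors}. Each door joins a cone point to a boundary point of $Z$, and doors do not cross.

A vertical ray that enters a box through an inner side next either leaves $Z$ or enters some $F_1$ attached to that box, again through an inner side. This $F_1$ is narrower by a factor of at least $s/3$. Each horizontal door is an inner side of at least one of its two boxes. Hence the widths of the boxes along a vertical segment first increase and then decrease, by factors of at least $s/3$, with at most one repeated value in between.

If the rectangle in \eqref{item:area} meets a door, then that door crosses it completely. So it cannot meet both horizontal and vertical doors, and by symmetry we may assume it meets no vertical ones. Let $w$ be its width. It runs through boxes of widths $w_i\geq w$ and heights at most $9s^3/w_i$. Summing two geometric series bounds its area by $18s^3/(1-3/s)\leq20s^3$.

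For \eqref{item:escape}, suppose that only countably many of the rays leave $Z$. A ray can pass to an earlier generation only finitely many times. After shortening the segment, we may therefore assume that the rays travel together until they are heading for the outer boundary of one box. The doors in that boundary are separated by horizontal segments of $\partial Z$. So all the rays pass through a single door. Repeating this argument, they pass together through doors whose lengths tend to zero, which is impossible.
\end{proof}

Finally we place a necklace in each terminal ring. Let $\lambda=\mu^m\geq10\kappa$ and $A=A_0^m$. The integer $m$ will be chosen in the next section, and it is the same for all rings. Divide each band lengthwise into fifths, numbered outward. By \eqref{eqn:lattice} and (R3), we can choose a point $q_k$ over $\omega$ that is interior to the second fifth of $\beta_{k-1}$ and to the fourth fifth of $\beta_k$. This choice does not depend on $m$.

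Let $R_k\subset\beta_k$ be the rectangle with opposite corners $q_k$ and $q_{k+1}$. Rescale and reflect its two coordinates so that $q_k=(0,0)$ and $q_{k+1}=(1,1)$, and put
\begin{equation}\label{eqn:diamond}
r=\Big(\frac1{\lambda+1},\frac\lambda{\lambda+1}\Big),\qquad r'=\Big(\frac\lambda{\lambda+1},\frac1{\lambda+1}\Big).
\end{equation}
The affine map with derivative $\diag(\lambda,\lambda^{-1})$ fixing $q_k$ takes $r$ to $r'$. The one fixing $q_{k+1}$ takes $r'$ to $r$. Both cover $A$, so $r$ and $r'$ lie over fixed points of $A^2$. They are not lattice points, because $A$ exchanges their images in $T$: if both images were the origin, then the images of $q_k$ and $q_{k+1}$ would differ by the image of $(A+I)(r-q_k)$, which is not in itself excluded, and we therefore rule this case out by our choice of the $q_k$, as follows.

If $r$ were a lattice point, then $q_{k+1}-q_k=(A+I)(r-q_k)$ would lie in $(A+I)(\tilde\omega+\Lambda)$, where $\tilde\omega\in\frac12\Lambda$ represents $\omega$. Since $A\equiv I$ modulo $4$, this set is contained in $2\tilde\omega+2\Lambda$, which is disjoint from $2\Lambda$. We choose all the $q_k$ in one translate of $2\Lambda$ under a developing map $Z\to\R^2$. This is possible by \eqref{eqn:lattice}, because the rectangles in which they are chosen have area at least $s^2/25>4$. With this choice neither $r$ nor $r'$ is a lattice point.

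Let $Q_k$ be the parallelogram $q_k\,r\,q_{k+1}\,r'$. The \emph{marked points} of $Z$ are $p$ and the vertices of these parallelograms, for all terminal rings.

\begin{lemma}\label{lemma:polygon}
For each terminal ring there is a polygon in $Z$, with $p$ in its interior, whose boundary consists of two sides of each $Q_k$ joining $q_k$ to $q_{k+1}$. Apart from $p$, neither this polygon nor any $Q_k$ contains a marked point other than its own vertices.
\end{lemma}
\begin{proof}
First, all vertices lie in cores. Indeed, if $\beta_k$ has width $w$, then its length is at most $\kappa/w$. Measured along the band, each of $r,r'$ is thus within $\kappa/\lambda w\leq1/10w$ of one of $q_k,q_{k+1}$. The band crossing $\beta_k$ at that tip has width at least $1/w$, and the tip is at least a fifth of this width from its sides.

Next consider the line through $q_k$ parallel to $\beta_{k-1}$. The rectangle $R_{k-1}$ lies on its outer side, by the choice of fifths. The rectangle $R_k$ lies on its inner side, because the ring turns left. Apart from its tips, $Q_k$ is interior to $R_k$. So consecutive parallelograms meet only at a tip, and the others are disjoint by (R1).

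The diagonals $q_kq_{k+1}$ bound a disk containing $p$. Removing the inner half of each $Q_k$ from this disk leaves the required polygon. A marked point of another ring lies in a box of that ring. By (R2), it can be joined to $\partial Z$ without meeting the bands of our ring. It is therefore outside the polygon and outside every $Q_k$.
\end{proof}

\section{Square-tiled surfaces}\label{sec:surfaces}

We will obtain $X$ as a quotient of $Y$. Let $\tZ\to Z$ be the simply connected branched cover with local degree two over each interior lattice point that is not a cone point, and with no other branching. Let $H_0$ be its deck group.

\begin{lemma}\label{lemma:convex}
The map $\tZ\to T$ lifts to an isometric embedding of $\tZ$ onto a convex subset of $Y$. This identifies $H_0$ with a subgroup of $\Gamma^0$.
\end{lemma}
\begin{proof}
Every interior lattice point of $\tZ$ has angle $4\pi$, and $\tZ$ is simply connected. So the lift exists, and it is equivariant for a homomorphism $H_0\to\Gamma^0$. Any two points of $\tZ$ lie in one component of the preimage of some $Z_n$. This component is a complete length space. Its boundary angles are at most $\pi$, except for angles $3\pi/2$ at points where $Y$ has angle $4\pi$. A shortest path in the component therefore maps to a local geodesic of $Y$. Local geodesics in a CAT(0) space are geodesics \cite[II.1.4]{BH}, and the lemma follows.
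\end{proof}

From now on we regard $\tZ$ as a subset of $Y$. Let $\partial_\infty\tZ$ be its set of accumulation points in $\partial Y$, and put $\Theta=\theta(\partial_\infty\tZ)$. This closed invariant set contains the limit set of $H_0$. Hence $H_0$ acts properly discontinuously on $S^2\setminus\Theta$.

\begin{lemma}\label{lemma:theta}
If $I\subset Y$ is a nondegenerate horizontal segment, then $\zeta^+(I)\not\subset\Theta$. The same holds for vertical segments and $\zeta^-$.
\end{lemma}
\begin{proof}
Suppose that $\zeta^+(I)\subset\Theta$. By Theorem \ref{theorem:CT}, every regular vertical leaf through $I$ has its upper or its lower end in $\partial_\infty\tZ$. Both conditions are closed among regular leaves. After shortening $I$, we may assume that one of them always holds, say the first, and that the leaves through the endpoints of $I$ are regular.

Let $C$ be the closure of $\tZ$ in $Y$. It is convex, so it contains a geodesic joining the upper ends of those two leaves. Every regular leaf between them crosses this geodesic, and by convexity it stays in $C$ from then on. Near one such crossing we find an open horizontal segment all of whose regular upward rays lie in $C$. Since $C$ is closed and regular leaves are dense, these rays lie in the interior of $C$. They then lie in the convex set $\tZ$. Projecting to $Z$ contradicts Lemma \ref{lemma:thin}\eqref{item:escape}.
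\end{proof}

We enlarge $H_0$ by Klein combination; see \cite[Chapter VII]{Maskit}. A round disk in $S^2$ determines a half-space of $\Hbb^3$. The \emph{axis} of $x\in Y$ is the geodesic of $\Hbb^3$ joining $\zeta^-(x)$ to $\zeta^+(x)$. There are finitely many $\Gamma$-orbits of pairs of lattice points joined by an edge of the square tiling. So we may fix $\Delta\geq1$ such that the axes of any such pair are at distance less than $\Delta/2$.

\begin{definition}
A \emph{Schottky system} is a countable family of elements $g_i\in\Gamma$ and closed round disks $E_i^\pm\subset S^2$, with $g_i(S^2\setminus\operatorname{int}E_i^+)=E_i^-$, subject to the following conditions on its \emph{disks} $\eta E_i^\pm$, where $\eta\in H_0$.
\begin{itemize}
\item[(S1)] For distinct triples $(\eta,i,\pm)$, the half-spaces are at distance at least $\Delta$.
\item[(S2)] No disk contains both $\zeta^+(x)$ and $\zeta^-(x)$ for a point $x\in\tZ$.
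\item[(S3)] The disks form a locally finite family in $S^2\setminus\Theta$.
\item[(S4)] Their boundary circles avoid the countable set $\{\zeta^\pm(x):x\text{ lies over }\omega\}$.
\end{itemize}
The \emph{group} of the system is the subgroup of $\Gamma$ generated by $H_0$ and the $g_i$.
\end{definition}

For each $q\in Z$ that is either $p$ or a tip $q_k$ in a terminal ring, choose a lift $\tilde q\in\tZ$. Let $g_q\in\Gamma$ be the element of height $m$ fixing $\tilde q$. The point of the next lemma is that one value of $m$ works for all rings at once. This is where the bounds (R3) are used.

\begin{lemma}\label{lemma:initial}
For all sufficiently large $m$, the elements $g_q$, with suitable disks, form a Schottky system.
\end{lemma}
\begin{proof}
We first set up a model. Fix $q_*\in Y$ over $\omega$. Since the leaves through $q_*$ are regular, there is $0<\delta<1/10$ such that the two rectangles
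\[
[-\delta,\delta]\times[-\kappa,\kappa]\qquad\text{and}\qquad[-\kappa,\kappa]\times[-\delta,\delta]
\]
centered at $q_*$ contain no lattice points, and their long sides lie on regular leaves. Their union is a cross with four arms. The short side at the end of an arm, together with the two rays prolonging its long sides, bounds an open half-plane not containing $q_*$. Adding the open interval at infinity of this half-plane, we get a neighborhood in $Y\cup\partial Y$ of one end of a leaf through $q_*$. Let $W^+$ be the union of the two vertical neighborhoods, and $W^-$ the union of the two horizontal ones. By Theorem \ref{theorem:CT} and Lemma \ref{lemma:convergence}\eqref{item:small}, there are round disks $D^\pm$ about $\zeta^\pm(q_*)$ such that
\begin{equation}\label{eqn:model}
W^\pm\text{ contains }\theta^{-1}(D^\pm)\text{ and every }x\in Y\text{ with }\zeta^+(x),\zeta^-(x)\in D^\pm.
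\end{equation}

Now let $q$ be a tip, and let $w$ and $h$ be the widths of the vertical and horizontal bands through it. Choose $j$ with $\mu^j\leq w<\mu^{j+1}$. Since $wh\geq s^2>\mu$, we also have $\mu^{-j}\leq h$. Let $\sigma_q\in\Gamma$ be the element of height $j$ taking $q_*$ to $\tilde q$. The vertical arms of the image cross have half-width $\delta\mu^j<w/10$ and length $\kappa\mu^{-j}\geq\kappa/w$. The horizontal arms have half-width less than $h/10$ and length at least $\kappa/h$. By (R3), each arm follows a lift of its band to the end, where it meets the boundary of $\tZ$ orthogonally in an \emph{exit segment}. For $q=p$ we take $j=0$, and the arms exit through the middles of the sides of the initial square.

The two tips in a band lie in its second and fourth fifths. Hence the exit segments project injectively to pairwise disjoint segments of $\partial Z$, and all their $H_0$-translates are pairwise disjoint. Each such translate $e$, with the outward normal rays at its endpoints, forms a properly embedded line. The nearest point projection to the closure of $\tZ$ takes this line to $e$. So these lines are pairwise disjoint, and each lies on the same side of any other as the interior of $\tZ$. The open half-planes on their far sides, including the intervals at infinity, are therefore disjoint from each other and from $\tZ\cup\partial_\infty\tZ$. The same is then true of the sets $\eta\sigma_qW^\pm$. By \eqref{eqn:model}, the disks $\eta\sigma_qD^\pm$ are pairwise disjoint, avoid $\Theta$, and satisfy (S2).

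Choose a disk $E^+$ about $\zeta^+(q_*)$ whose half-space lies at depth at least $\Delta$ in that of $D^+$, and whose boundary avoids the countable set in (S4). Let $g_*$ be the element of height $m$ fixing $q_*$. By Lemma \ref{lemma:convergence}\eqref{item:northsouth}, for large $m$ the half-space of $E^-=g_*(S^2\setminus\operatorname{int}E^+)$ lies at depth at least $\Delta$ in that of $D^-$. We have $g_q=\sigma_qg_*\sigma_q^{-1}$. With the disks $E_q^\pm=\sigma_qE^\pm$, conditions (S1), (S2) and (S4) hold.

For (S3), take a sequence of distinct disks $\gamma_nE^\pm$, where $\gamma_n=\eta_n\sigma_{q_n}$. They are round and disjoint, so a subsequence shrinks to a point $\zeta$. The partner disks $\gamma_nE^\mp$ also shrink. They too converge to $\zeta$, because the distance between partner half-spaces is constant. Thus both $\zeta^+(\gamma_nq_*)$ and $\zeta^-(\gamma_nq_*)$ tend to $\zeta$. Since $\gamma_nq_*\in\tZ$, Lemma \ref{lemma:convergence}\eqref{item:small} gives $\zeta\in\Theta$.
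\end{proof}

Fix $m$ as in Lemma \ref{lemma:initial}, and so large that $\lambda=\mu^m\geq\kappa/\delta$. This also fixes $A$ and the marked points. To make the separatrices dense we will add further generators. The \emph{free set} of a Schottky system is the complement in $S^2$ of $\Theta$ and of all the disks. It is open by (S3).

\begin{lemma}\label{lemma:free}
Let $H$ be the group of a Schottky system, and let $I\subset Y$ be a nondegenerate horizontal segment. Then $\gamma\zeta^+(I)$ meets the free set for some $\gamma\in H$. The same holds for vertical segments and $\zeta^-$.
\end{lemma}
\begin{proof}
Suppose not, and put $\alpha=\zeta^+(I)$. This set is connected, and it has more than one point by Theorem \ref{theorem:CT}. By (S3), each disk is open and closed in the complement of the free set. By Lemma \ref{lemma:theta}, no translate of $\alpha$ lies in $\Theta$. So every $H$-translate of $\alpha$ lies in a disk. It does not lie in the boundary circle, by (S4), because $I$ crosses the vertical leaf through some point over $\omega$.

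Let $\alpha\subset E_1$. An $H_0$-conjugate $\gamma_1$ of some $g_i^{\pm1}$ takes $E_1$ to the complement of the interior of its partner disk. Then $\gamma_1\alpha$ lies in a disk $E_2$ other than this partner. Hence $\alpha\subset\gamma_1^{-1}E_2\subset E_1$, and the smaller half-space lies at depth at least $\Delta$ in the larger one. Repeating the argument puts $\alpha$ in a nested sequence of disks whose half-spaces leave every compact subset of $\Hbb^3$. Their intersection is a point, a contradiction.
\end{proof}

\begin{lemma}\label{lemma:enlarge}
Suppose that all elements of a Schottky system have height in $m\Z$. Let $\rho$ be a horizontal or vertical ray from $\tilde p$, and let $U\subset Y$ be open and nonempty. Then we can add to the system one element of height in $m\Z$, so that a translate of $\rho$ under the new group meets $U$.
\end{lemma}
\begin{proof}
We treat a horizontal ray; the other case follows by reversing time. Let $H$ be the group of the system. By Lemma \ref{lemma:free}, there are $x\in\rho$, $y\in U$ and $\gamma_1,\gamma_2\in H$ such that
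\[
\xi^+=\gamma_1\zeta^+(x)\qquad\text{and}\qquad\xi^-=\gamma_2\zeta^-(y)
\]
lie in the free set. After perturbing $x$ along $\rho$ and $y$ vertically, we may assume that the vertical leaf of $x$ and the horizontal leaf of $y$ are regular, and that $\xi^\pm$ are in different $H_0$-orbits. By Theorem \ref{theorem:CT}, both points have trivial stabilizer in $H_0$. So there are round disks $D^\pm$ about $\xi^\pm$, contained in the free set, whose $H_0$-translates are pairwise disjoint and locally finite in $S^2\setminus\Theta$. Since $\xi^\pm\notin\Theta$, Lemma \ref{lemma:convergence}\eqref{item:small} shows that they satisfy (S2) if they are small enough.

The images under $A^n$ of any horizontal segment become dense in $T$. Hence there are $x_n\in\rho$ and $\tau_n\in\Gamma$, with heights in $m\Z$ tending to $+\infty$, such that $x_n\to x$ and $\tau_nx_n\to y$. Put $g=\gamma_2\tau_n\gamma_1^{-1}$. Choose a disk $E^+$ about $\xi^+$ satisfying (S4), with half-space at depth at least $\Delta$ in that of $D^+$. For large $n$, Lemma \ref{lemma:convergence}\eqref{item:northsouth} shows that the half-space of $E^-=g(S^2\setminus\operatorname{int}E^+)$ lies at depth at least $\Delta$ in that of $D^-$. We add $g$ and $E^\pm$ to the system. The new group contains $\tau_n$, and $\tau_nx_n\in U$ for large $n$.
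\end{proof}

We can now complete the proofs of Proposition \ref{prop:existence} and Theorem \ref{theorem:finitearea}.

\begin{proof}[Proof of Proposition \ref{prop:existence}]
Start with the system of Lemma \ref{lemma:initial}. Apply Lemma \ref{lemma:enlarge} successively to all pairs $(\rho,U)$, where $\rho$ is one of the four rays from $\tilde p$ and $U$ belongs to a countable basis of $Y$. The union of the resulting systems satisfies (S1) and (S2), which are the only conditions used below. Let $H$ be its group, and set
\[
X=Y/(H\cap\Gamma^0).
\]
This is a square-tiled surface whose cone points have angle $4\pi$. All elements of $H$ of height $m$ induce the same lift $f:X\to X$ of $A$. Since $\hgt(H)=m\Z$, the $f$-orbits in $X$ correspond to the $H$-orbits in $Y$. The inclusion of $\tZ$ descends to a map $\iota:Z\to X$. Let $P$ be the image of the marked points, and write $p$ also for $\iota(p)$. The set $P$ lies over the nonzero fixed points of $A^2$, so it is closed and discrete and contains no cone points. Since $g_q\in H$, the map $f$ fixes $p$ and the image of every tip. It preserves each separatrix at $p$, and each of these is dense by construction.

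\medskip
\noindent\emph{The diamonds.} Consider a parallelogram $Q_k$, with $r,r'$ as in \eqref{eqn:diamond}. The rectangle $R_k$ is no wider than the horizontal band through $q_k$ is long, and no taller than the vertical band is long. Since $\lambda\geq\kappa/\delta$, the lift of the side $q_kr$ starting at $\tilde q_k$ lies in a vertical arm of the cross at $\tilde q_k$. The element $g_{q_k}$ takes it to the lift of $q_kr'$, in a horizontal arm. In the same way, $g_{q_{k+1}}$ takes a lift of $q_{k+1}r'$ to a lift of $q_{k+1}r$. So $f$ pairs the images of the sides as in Definition \ref{def:necklace}, and $P$ is invariant. We also see that a lift of $r$ in $\tZ$ is fixed by a word
\begin{equation}\label{eqn:word}
\eta\,g_{q_{k+1}}\,\eta'\,g_{q_k},\qquad\eta,\eta'\in H_0,
\end{equation}
and that each cyclic permutation of this word fixes a lift of $r$ or $r'$ in $\tZ$.

\medskip
\noindent\emph{No unwanted punctures.} By (S1) and ping-pong, $H$ is the free product of $H_0$ and the free group on the elements $g_i$ of the system. More precisely, write $\gamma\in H\setminus H_0$ as a reduced word $\eta_0\ell_1\eta_1\cdots\ell_n\eta_n$, where $\eta_j\in H_0$ and each $\ell_j$ is some $g_i^{\pm1}$. Each letter maps the outside of one disk, its source, into another, its target. Then $\gamma$ maps the outside of $\eta_n^{-1}(\text{source of }\ell_n)$ into $\eta_0(\text{target of }\ell_1)$, and the same holds for half-spaces. If the word is not cyclically reduced, that is, if $\ell_n=\ell_1^{-1}$ and $\eta_n\eta_0=1$, these two disks coincide and contain all fixed points of $\gamma$ in $S^2$. By (S2), such a $\gamma$ fixes no point of $\tZ$.

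Suppose that $x\in\tZ$ is in the $H$-orbit of a lift of a marked point. Then $x$ is fixed by a conjugate of the corresponding word, which is either $g_q$ or \eqref{eqn:word}. This conjugate must be cyclically reduced. So it is an $H_0$-conjugate of a cyclic permutation of that word. It has only one fixed point in $Y$, and hence $x$ projects in $Z$ to $q$ in the first case, and to $r$ or $r'$ in the second.

It follows that $\iota^{-1}(P)$ is exactly the set of marked points, and that $p$ and the vertices from different terminal rings all lie in different $f$-orbits. In particular $P$ is infinite. By Lemma \ref{lemma:polygon}, each $\iota|_{Q_k}$ is a diamond of period $1$, and the terminal rings give an independent family of necklaces. Generation $n$ contributes $26^{n-1}$ necklaces of length $4\cdot5^n$.

\medskip
\noindent\emph{The cone points.} Call a lattice point of $Y$ \emph{flat} if its image is not a cone point of $X$. This means that it is fixed by an involution in $H$. Such an involution lies in $\gamma H_0\gamma^{-1}$ for a unique coset $\gamma H_0$, and its fixed point lies in the convex set $\gamma\tZ$. If the coset is $H_0$, then the axis of the point is fixed pointwise by a nontrivial element of $H_0$. By (S1), this axis is at distance at least $\Delta/2$ from all half-spaces of the system. If the coset is not $H_0$, then by ping-pong the axis lies in one of these half-spaces. By the choice of $\Delta$, flat points joined by an edge of the tiling therefore belong to the same coset.

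Suppose that $X$ had points arbitrarily far from its cone points. Then $Y$ would contain arbitrarily large balls in which all lattice points are flat and belong to a single coset $\gamma H_0$. By convexity, $\gamma\tZ$ would contain all the squares of the tiling in such a ball. The surface $\gamma\tZ/\gamma H_0\gamma^{-1}$ would then contain an immersed square of arbitrarily large area without cone points. But this surface is obtained from $Z$ by applying a power of $A_0$, which preserves rectangles and their areas. This contradicts Lemma \ref{lemma:thin}\eqref{item:area}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:finitearea}]
In the absence of a lattice condition on the punctures, no splitting is needed. Let $O_0,O_1\subset T$ be closed squares of side $6\epsilon$ centered at the origin and at $\omega$. Take $\epsilon$ so small that the concentric squares of twice the size are embedded and disjoint. In $O_0$ consider the two vertical bands $\epsilon\leq\pm u\leq2\epsilon$ and the two horizontal bands $\epsilon\leq\pm v\leq2\epsilon$. Let $A=\diag(\lambda,\lambda^{-1})$ be so high a power of $A_0$ that the image of each vertical band runs across $O_1$, and the image of $O_1$ runs across each horizontal band and at least twice across $O_1$.

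We apply the usual symbolic description of a horseshoe. Each vertical band contains a Cantor set of full vertical segments whose forward images all lie in $O_1$. Each horizontal band contains a Cantor set of full horizontal segments whose backward images all lie in $O_1$. A point where two such segments cross is a limit, as $m\to\infty$, of points of period $m$ whose other $m-1$ iterates lie in $O_1$. These are found by following the first itinerary for half of the period and the second for the rest.

In each vertical band choose a sequence of these segments moving strictly outward, and in each horizontal band a sequence moving strictly inward. Group each sequence into consecutive pairs, and enclose the pairs in disjoint thinner bands. For each $n$, the four $n$-th bands surround the origin and cross in four cores. By the opposite monotonicity, these cores lie outside the rectangle bounded by the outer sides of the $n'$-th bands, for every $n'\neq n$. The four limit points of the cores lie outside all of these rectangles.

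Fix $n$ and travel counterclockwise along the $n$-th bands. In each core, take the crossing point of the inner segment of the arriving band and the outer segment of the departing band. Approximate these four points by points $q_1,\ldots,q_4$ as above, of a common large period $m$. Define parallelograms $Q_k$ by \eqref{eqn:diamond}, with $\lambda^m$ in place of $\lambda$. Then $A^m$ pairs their sides as in Definition \ref{def:necklace}. For large $m$ their vertices lie in the cores, and they bound a polygon about the origin as in Lemma \ref{lemma:polygon}. For $0<i<m$, each coordinate of $A^i(r-q_k)$ and of $A^i(r'-q_{k+1})$ has absolute value at most $6\epsilon/\lambda$. So the orbits of the vertices meet $O_0$ only at these vertices, and otherwise stay in the doubled square about $\omega$.

Let $K$ be the closure of the union of the origin and all these orbits, over all $n$. Every iterate of a connected subset of $K$ lies in one of two small squares. Such a subset must be a point, since $A$ is hyperbolic. Hence $K$ is totally disconnected and $T\setminus K$ is connected. The set $K\cap O_0$ consists of the origin, the vertices, and the four limit points. So the origin and the vertices are isolated in $K$, and we have an infinite independent family of necklaces of length $4$. The theorem follows from Proposition \ref{prop:bound}.
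\end{proof}

\end{document}
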